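\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Tight Erd\H{o}s-P\'osa functions for planar minors]{Tight Erd\H{o}s-P\'osa functions for planar minors in graphs excluding an induced minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a planar graph on $h$ vertices, and let $G$ be a graph that excludes the $1$-subdivision of $K_t$ as an induced minor. We prove that $G$ has $k$ pairwise anticomplete $H$-models, or a set of at most $h^{O(1)}k\log t$ vertices whose closed neighborhood meets all $H$-models. The same bound holds for vertex-disjoint models and ordinary transversals, and the factor $\log t$ is best possible. Thus both Erd\H{o}s-P\'osa functions of $H$ are linear in every proper class closed under induced minors. For arbitrary graphs we obtain $h^{O(1)}k\log k$ closed neighborhoods. This is the tight form of a theorem of Chudnovsky, Reinald and Thomass\'e (2026), who gave no explicit bound.
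\end{abstract}

\maketitle

\section{Introduction}

An \emph{$H$-model} in a graph $G$ is a subgraph of $G$ that has $H$ as a minor. Two subgraphs are \emph{anticomplete} if they are vertex-disjoint and no edge joins them. We consider two ways to pack and cover $H$-models:
\begin{itemize}
\item $\nu_H(G)$ is the maximum number of vertex-disjoint $H$-models, and $\tau_H(G)$ is the minimum size of a vertex set that meets all $H$-models;
\item $\alpha_H(G)$ is the maximum number of pairwise anticomplete $H$-models, and $\gamma_H(G)$ is the minimum size of a vertex set $X$ whose closed neighborhood $N[X]$ meets all $H$-models.
\end{itemize}
The graph $H$ has the \emph{Erd\H{o}s-P\'osa property} if $\tau_H$ is bounded by a function of $\nu_H$. It has the \emph{induced Erd\H{o}s-P\'osa property} if $\gamma_H$ is bounded by a function of $\alpha_H$. Erd\H{o}s and P\'osa \cite{EP} proved the first property for $K_3$, with a function in $\Theta(k\log k)$, and Robertson and Seymour \cite{RS} showed that it holds exactly for planar graphs. Chudnovsky, Reinald and Thomass\'e \cite{CRT} recently proved the second property for all planar graphs.

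We show that the logarithm in such bounds depends on the size of a subdivided clique in $G$, and not on the size of the packing. Let $S_t$ be the graph obtained from $K_t$ by subdividing each edge once. Let $\G_t$ be the class of graphs from which $S_t$ cannot be obtained by deleting vertices and contracting edges, that is, as an \emph{induced minor}. Logarithms are binary.

\begin{theorem}\label{thm:main}
There is a constant $c$ such that for every planar graph $H$ on $h\ge2$ vertices, every $t\ge 2$ and every $G\in\G_t$,
$$
\gamma_H(G)\le h^c\,\alpha_H(G)\log t \qquad\text{and}\qquad \tau_H(G)\le h^c\,\nu_H(G)\log t\ .
$$
\end{theorem}

The factor $\log t$ is needed whenever $H$ contains a cycle. Indeed, there are $n$-vertex graphs of bounded degree with girth $\Omega(\log n)$ and treewidth $\Omega(n)$, see \cite{CHJR}. They belong to $\G_{n+1}$ and satisfy $\alpha_H\le\nu_H=O(n/\log n)$ and $\tau_H\ge\gamma_H=\Omega(n)$. Disjoint unions of copies give examples with arbitrarily large packings.

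Every graph on at most $t$ vertices is an induced minor of $S_t$. This has two consequences. First, a proper class closed under induced minors is contained in some $\G_t$.

\begin{corollary}\label{cor:classes}
Let $H$ be a planar graph that contains a cycle, and let $\mathcal C$ be a class closed under induced minors. Then $\gamma_H=O(\alpha_H)$ on $\mathcal C$ if and only if $\mathcal C$ is not the class of all graphs. The same is true of $\tau_H=O(\nu_H)$.
\end{corollary}

Fomin, Saurabh and Thilikos \cite{FST} proved $\tau_H=O(\nu_H)$ for proper minor-closed classes. Theorem~\ref{thm:main} gives the optimal dependence of their constant on the excluded clique. It also covers dense classes such as string graphs, which lie in $\G_5$ (see \cite{Lee}).

Second, a graph with $\alpha_H(G)<k$ belongs to $\G_{kh}$, and $\log(kh)\le h\log k$ for $k\ge2$.

\begin{corollary}\label{cor:all}
For every planar graph $H$ on $h\ge2$ vertices, every $k\ge1$ and every graph $G$, one of the following holds:
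\begin{itemize}
\item $G$ contains $k$ pairwise anticomplete $H$-models;
\item there is a set $X$ of at most $h^{c+1}k\log k$ vertices such that $G-N[X]$ has no $H$-minor.
\end{itemize}
\end{corollary}

The dependence on $k$ is tight when $H$ contains a cycle, and complete graphs show that $N[X]$ cannot be replaced by $X$. In sparse graphs this replacement is possible at the cost of a factor $\log n$.

\begin{theorem}\label{thm:sparse}
There is a constant $c$ with the following property. Let $H$ be a planar graph on $h\ge2$ vertices, let $k\ge2$, and let $G$ be a graph on $n\ge2$ vertices with $\alpha_H(G)<k$.
\begin{enumerate}[(i)]
\item If $G$ is $D$-degenerate, $D\ge1$, then $\tau_H(G)\le h^cDk\log^2k\,\log n$.
\item If $G$ has no $K_{s,s}$ subgraph, $s\ge2$, then $\tau_H(G)\le (h^csk^2)^s\log n$.
\end{enumerate}
\end{theorem}

A bound $O(\log n)$ for fixed $k$ and $s$ was proved for cycles by Bonamy et al.\ \cite{BBD}, who also showed that $\log n$ is needed. It was extended to planar $H$ in \cite{CRT}, with no explicit dependence on $k$.

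We recall the history of the bounding functions. For cycles of length at least $\ell$, Fiorini and Herinckx \cite{FH} obtained $O(\ell k\log k)$ and asked for the order of magnitude for every planar $H$. Mousset et al.\ \cite{MNSW} improved their bound to $O(\ell k+k\log k)$. Cames van Batenburg et al.\ \cite{CHJR} proved $O(k\log k)$ for every fixed planar $H$, and asked whether the constant can be polynomial in $h$. The second inequality of Theorem~\ref{thm:main} gives this too. For anticomplete long cycles, the bound $O(\ell k\log k)$ is due to Ahn, Gollin, Huynh and Kwon \cite{AGHK}, and cycles at larger distances are treated in \cite{DJMM,CDJ}.

Our exponent $c$ is large, and we do not determine the best dependence on $H$. We also do not settle the conjecture of \cite{CMP}, in which the models themselves are induced minor models.

Section~\ref{sec:prelim} contains the tools. In Section~\ref{sec:proof} we prove one reduction lemma and deduce both theorems from it.

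\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $|G|$ and $\|G\|$ for the numbers of vertices and edges of $G$, and call $\|G\|/|G|$ its \emph{density}. The class $\G_t$ is closed under induced minors. We use two deep results.

\begin{lemma}[Chekuri and Chuzhoy \cite{CC}, with \cite{RST}]\label{lem:grid}
There is an integer $c_0\ge1$ such that every graph of treewidth at least $h^{c_0}$ contains every planar graph on $h\ge2$ vertices as a minor.
\end{lemma}

\begin{lemma}[Korhonen and Lokshtanov \cite{KL}]\label{lem:sep}
There is a constant $\kappa\ge1$ such that every connected graph $G\in\G_t$ with $|G|\ge2$ has a set of at most $\kappa t^5\sqrt{\|G\|}$ vertices whose deletion leaves components with at most $2|G|/3$ vertices.
\end{lemma}

This is the case $J=S_t$ of their bound $O(|J|^2\sqrt{|J|+\|J\|}\sqrt{\|G\|})$ for graphs excluding $J$ as an induced minor.

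Fix integers $w,t\ge2$. We call a graph \emph{heavy} if its treewidth is at least $w$, and \emph{light} otherwise. A vertex set is heavy or light if the subgraph it induces is. A light graph has a tree-decomposition with bags of size at most $w$, and its density is less than $w$. Hence a heavy graph on $n$ vertices has a heavy subgraph with at most $wn$ edges. The graphs $K_{w+1}$ and $K_{w,w}$ are heavy.

The next lemma goes back to \cite{RS}.

\begin{lemma}\label{lem:helly}
Let $G$ be a light graph, given with a tree-decomposition whose bags have size at most $w$.
\begin{enumerate}[(i)]
\item For every family $\mathcal F$ of connected subgraphs of $G$ there is an $m\ge0$ such that $\mathcal F$ has $m$ pairwise anticomplete members, and some $m$ bags together meet all members.
\item For every graph $H$ on $h$ vertices and every $k\ge1$, either $\alpha_H(G)\ge k$ or $\tau_H(G)<hkw$.
\end{enumerate}
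\end{lemma}

\begin{proof}
Root the tree. The nodes whose bags meet a given connected subgraph form a subtree, and subgraphs with disjoint subtrees are anticomplete. Among the subtrees of the members of $\mathcal F$, select one whose top node is deepest. Every subtree that meets it contains this node. Discard all subtrees containing the node, and repeat. This proves (i), and the selected subtrees are disjoint.

For (ii), let $H_1,\dots,H_j$ be the components of $H$, and apply (i) to the connected $H_i$-models. If $m<jk$ for some $i$, the bags give the required set. Otherwise we have, for each $i$, a family of $jk$ connected $H_i$-models with disjoint subtrees. Run the same selection on the union of these families, dropping a family once $k$ of its members have been selected. Each step removes at most one member of each remaining family, so all $jk$ steps can be made. This gives $k$ anticomplete $H$-models.
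\end{proof}

Clique models of logarithmic size in dense graphs were found by Fiorini, Joret, Theis and Wood \cite{FJTW} and by Montgomery \cite{Mon}. We need polynomial constants, and models that shrink as the density grows. As in \cite{IW}, each branch set in our proof dominates the later ones.

\begin{lemma}\label{lem:small}
Let $r\ge2$ be an integer and let $\lambda\ge2$. Every $n$-vertex graph of density at least $10r^2\lambda$ has a $K_r$-model with at most $2r^3\log n/\log\lambda$ vertices.
\end{lemma}

\begin{proof}
Note that $n\ge\lambda$. Put $\theta:=\lambda^{1/r}$ and $\rho:=2r\log n/\log\lambda$. Let $F$ be a graph with at most $n$ vertices and density at least $x$, and suppose that
$$
x':=\Big(1-\frac1{2r}\Big)\frac{x}{\theta}-4r>0\ .
$$
We claim that $F$ has disjoint vertex sets $R$ and $V'$ such that $F[R]$ has radius at most $\rho$, every vertex of $V'$ has a neighbor in $R$, and $F[V']$ has density at least $x'$.

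Replace $F$ by a minimal induced subgraph of density at least $x$. Then every vertex set $S$ is incident with at least $x|S|$ edges. Let $R_0$ consist of a single vertex. Given $R_i$, put $B_i:=N[R_i]$ and build $R_{i+1}$ from $R_i$ as follows. As long as some $u\in B_i$ has at least $\deg(u)/(4r)$ neighbors outside the closed neighborhood of the current set, add $u$ to the set. Then
\begin{itemize}
\item $F[R_{i+1}]$ has radius at most $i+1$;
\item the degrees of the vertices of $R_{i+1}$ sum to at most $4r|B_{i+1}|$;
\item each $u\in B_i$ has fewer than $\deg(u)/(4r)$ neighbors outside $B_{i+1}$.
\end{itemize}
Take the first $i$ with $|B_{i+1}|\le\theta|B_i|$. We have $i+1\le\log_\theta n+1\le\rho$. At least $x|B_i|$ edges are incident with $B_i$, and at most a fraction $1/(2r)$ of them leave $B_{i+1}$. So $B_{i+1}$ spans at least $(1-\frac1{2r})x|B_{i+1}|/\theta$ edges. The claim follows with $R:=R_{i+1}$ and $V':=B_{i+1}\setminus R$.

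Apply the claim $r$ times, each time inside the previous set $V'$. This is possible because the density bound never falls below $10r^2\lambda/(2\theta^r)-4r^2=r^2$. We obtain $r$ disjoint and pairwise adjacent sets of radius at most $\rho$. Choose one edge between each pair of sets, and keep in each set only its center and shortest paths from the center to the chosen edges. At most $r^2\rho$ vertices remain.
\end{proof}

In $\G_t$ we can replace $\log n$ by $\log t$. The second case of the proof follows the approach to induced subdivisions of K\"uhn and Osthus \cite{KO} and Dvo\v r\'ak \cite{Dvo}. Put $d:=640(w+1)^2$.

\begin{lemma}\label{lem:dense}
There is an integer $a=O(w^5\log t)$ such that every graph in $\G_t$ of density at least $d$ has a heavy subgraph with at most $a$ vertices and at most $wa$ edges.
\end{lemma}

\begin{proof}
It suffices to bound the number of vertices. Let $F$ be an induced subgraph of maximum density $D\ge d$, and let $n:=|F|$. Then $F$ has minimum degree at least $D$, and each of its subgraphs has a vertex of degree at most $2D$. We may assume that $F$ has no $K_{w,w}$ subgraph. Put $L:=(Dt)^{3w}$. Let $B$ be the set of vertices of degree more than $L$, so that $|B|\le2Dn/L$, and let $A:=V(F)\setminus B$.

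\medskip\noindent\emph{Case 1.} $\|F[A]\|\ge Dn/16$.
Put $m_0:=36\kappa^2t^{10}L^3$. Starting from $F[A]$, apply Lemma~\ref{lem:sep} to any component with more than $m_0$ vertices, until there is none. When a component with $m$ vertices is split, charge $\kappa t^5\sqrt{L/m}$ to each of its vertices. This pays for the deleted vertices. Component sizes decrease geometrically, so each vertex is charged at most
$$
\kappa t^5\sqrt{L/m_0}\ \sum_{j\ge0}(2/3)^{j/2}\le 1/L\ .
$$
Thus at most $n/L$ vertices and at most $n$ edges of $F[A]$ are deleted. Some remaining component has at most $m_0$ vertices and density at least $D/16-1\ge D/32$.

Apply Lemma~\ref{lem:small} to it with $r:=w+1$ and $\lambda:=D/(320r^2)\ge2$. Since $\log m_0=O(w(\log\lambda+\log w+\log t))$, we get a $K_{w+1}$-model with $O(w^5\log t)$ vertices.

\medskip\noindent\emph{Case 2.} $\|F[A]\|<Dn/16$.
We show that this contradicts $F\in\G_t$. At most $n/4$ vertices have degree more than $8D$, and at most $n/4$ vertices of $A$ have $D/2$ or more neighbors in $A$. So at least $n/2$ vertices of $A$ have degree at most $8D$ and at least $D/2\ge w$ neighbors in $B$. As $F$ is $3D$-colorable, these vertices include an independent set $A'$ with
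$$
|A'|\ge \frac n{6D}\ge\frac{L|B|}{12D^2}\ .
$$

Choose a maximal set $M$ of pairs of non-adjacent vertices of $B$, together with distinct representatives $z_e\in A'$ $(e\in M)$ such that $z_e$ is adjacent to both vertices of $e$. Let $J$ be the graph obtained from $F[B]$ by adding the pairs in $M$ as edges, and let $\delta$ be its degeneracy. If a vertex of $A'$ is not a representative, then its neighbors in $B$ form a clique of $J$. There are at most $\delta^{w-1}|B|$ cliques of size $w$ in $J$, and each has at most $w-1$ common neighbors in $A'$. Also $|M|\le\delta|B|$. Hence $|A'|\le w\delta^{w-1}|B|$, which gives
$$
\delta^{w-1}\ge \frac{L}{12wD^2}\ge (Dt)^{3(w-1)}\ .
$$
So $\delta\ge(Dt)^3$. Let $B'\subseteq B$ induce a subgraph of $J$ of minimum degree $\delta$. Then $B'$ contains at least $(\delta/2-D)|B'|\ge\delta|B'|/4$ pairs of $M$.

Orient $F[B']$ with out-degrees at most $2D$. Let $S$ contain each vertex of $B'$ independently with probability $q:=1/(24D)$. Say that a pair $e\in M$ \emph{survives} if $e\subseteq S$, and $S$ contains no out-neighbor of a vertex of $e$ and no neighbor of $z_e$ outside $e$. At most $12D$ vertices are excluded by this, and none of them is in $e$. So each pair of $M$ inside $B'$ survives with probability at least $q^2/2$. Since $q\delta/8>20t^2$, there is an outcome in which more than $20t^2|S|$ pairs survive.

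The surviving pairs form a graph $J'$ of density more than $20t^2$, which has a $K_t$-minor by Lemma~\ref{lem:small}. The ends of these pairs are independent in $F$. Together with the representatives of the pairs, they induce in $F$ the $1$-subdivision of $J'$. Deleting the representatives not used by the $K_t$-minor and contracting its branch sets shows that $S_t$ is an induced minor of $F$, a contradiction.
\end{proof}

The last tool is proved by alternately contracting stars and splitting large parts, as in the partitioning method of Levi and Ron \cite{LR}.

\begin{lemma}\label{lem:partition}
Let $\Delta,p\ge1$ be integers, and let $F\in\G_t$ have maximum degree at most $\Delta$. Suppose that every subgraph of $F$ with at most $2p^2\Delta a$ vertices is light. Then one can delete at most $4dw\Delta|F|/p$ edges of $F$ so that every component has at most $p$ vertices.
\end{lemma}

\begin{proof}
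Partition $V(F)$ into connected parts of size at most $p$, so that the number $m$ of edges between distinct parts is minimum. Contracting the parts gives a graph $Q\in\G_t$ whose subgraphs with at most $a$ vertices are light. By Lemma~\ref{lem:dense}, all subgraphs of $Q$ have density less than $d$. So $Q$ is the union of $2d$ forests, and hence of $4d$ star forests. One of these star forests accounts for at least $m/(4d)$ of the $m$ edges.

Merge the parts in each of its stars. Every resulting set $U$ has at most $p(1+p\Delta)\le2p^2\Delta$ vertices, so it is light. Apply Lemma~\ref{lem:helly}(i) to the connected subgraphs of $F[U]$ with more than $p$ vertices. We can thus delete at most $w|U|/p$ vertices from $F[U]$ so that all components have at most $p$ vertices. Take these components and the deleted vertices as new parts. The new partition has at most $m-m/(4d)+w\Delta|F|/p$ edges between parts, and the bound follows from the minimality of $m$.
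\end{proof}

\section{The proof}\label{sec:proof}

We keep $w$, $t$, $d$ and $a$ as above, and put
$$
b:=2d+2w,\qquad \Delta:=96wd^2,\qquad p:=2w\Delta^2,\qquad g:=2p^2\Delta a\ .
$$
Thus $b=O(w^2)$ and $g=O(w^{32}\log t)$.

A \emph{skeleton} of a graph $G$ is a vertex set $Z$ such that each component of $G-Z$ is light and has at most $b$ neighbors in $Z$. These components are the \emph{pieces}. The \emph{units} are the pieces and the single vertices of $Z$. The set $V(G)$ is always a skeleton, and the empty set is one exactly when $G$ is light.

The following lemma plays the role of the protrusion theorems of \cite{CHJR,CRT}. The last step of its proof uses the protrusion decomposition of Kim et al.\ \cite{KLP}.

\begin{lemma}\label{lem:halve}
Let $Z$ be a nonempty skeleton of a graph $G\in\G_t$. If every union of at most $g$ units is light, then $G$ has a skeleton of size at most $|Z|/2$.
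\end{lemma}

\begin{proof}
\emph{Step 1. A sparse graph that records the connections between vertices of $Z$.}
Choose a maximal family $\mathcal C$ of pieces, together with distinct pairs $\{u_C,v_C\}$ of neighbors of $C$, one for each $C\in\mathcal C$. By maximality,
\begin{equation}\label{eq:link}
\text{two vertices of $Z$ adjacent to a common piece are adjacent to a common piece in $\mathcal C$.}
\end{equation}
Let $F$ be obtained from $G$ by contracting each piece in $\mathcal C$ to a vertex and deleting the other pieces. Let $F'$ be obtained from $F$ by contracting each $C\in\mathcal C$ into $u_C$. Both graphs are in $\G_t$.

The graph $F'$ has $|Z|$ vertices and at least $|\mathcal C|$ edges. Distinct pieces are anticomplete, so each edge of $F'$ is an edge of $G$ or arises from a single piece contracted into one of its ends. Hence a subgraph of $F'$ with at most $a$ vertices and at most $wa$ edges is a minor of a union of at most $(w+1)a\le g$ units, and it is light. Lemma~\ref{lem:dense} gives $|\mathcal C|<d|Z|$. The subgraphs of $F$ with at most $g$ vertices are light as well, so by the same lemma
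$$
|F|\le2d|Z| \qquad\text{and}\qquad \|F\|\le2d^2|Z|\ .
$$

\medskip\noindent\emph{Step 2. A small set $X\subseteq Z$ that splits $Z$ into small groups.}
Let $X_1$ be the set of vertices of degree more than $\Delta$ in $F$. Then $X_1\subseteq Z$ because $b\le\Delta$, and $|X_1|\le4d^2|Z|/\Delta=|Z|/(24w)$. By Lemma~\ref{lem:partition}, we can break $F-X_1$ into components with at most $p$ vertices by deleting at most
$$
4dw\Delta\cdot 2d|Z|/p=|Z|/(24w)
$$
edges. Each of these edges has an end in $Z$. Let $X$ consist of $X_1$ and one such end of each deleted edge. Then $|X|\le|Z|/(12w)$, and the components of $F-X$ have at most $p$ vertices. By \eqref{eq:link}, every component of $G-X$ contains at most $p$ vertices of $Z$.

\medskip\noindent\emph{Step 3. The graph $G-X$ is light.}
Let $K$ be a component of $G-X$. It consists of a set $P\subseteq Z$ with $|P|\le p$ and some whole pieces. For each pair of vertices of $P$, mark $w$ pieces adjacent to both, or all such pieces if there are fewer than $w$. Let $K_0$ be the union of $P$ and the marked pieces. Let $E$ be the set of pairs for which $w$ pieces were marked. If $C$ is an unmarked piece of $K$, then every pair of neighbors of $C$ in $P$ belongs to $E$.

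Let $C$ be empty or an unmarked piece of $K$. The set $K_0\cup C$ is a union of at most $2wp^2\le g$ units, so $G[K_0\cup C]$ has a tree-decomposition with bags of size at most $w$. Two vertices that share no bag are separated by at most $w-1$ other vertices. The two vertices of a pair in $E$ are joined by $w$ internally disjoint paths through marked pieces, so they share a bag. Hence $G[K_0\cup C]+E$ is light.

Now $K+E$ is obtained from $G[K_0]+E$ by gluing on, for each unmarked piece $C$, the subgraph of $G[K_0\cup C]+E$ induced by $C$ and its neighbors in $P$. These neighbors form a clique. Gluing along cliques preserves lightness, so $K$ is light.

\medskip\noindent\emph{Step 4. A new skeleton.}
If $X$ is empty, then it is a skeleton and we are done. Otherwise, take a tree-decomposition of $G-X$ with bags of size at most $w$. Let $\mathcal F$ be the family of connected subgraphs of $G-X$ that have at least $2d$ neighbors in $X$. Lemma~\ref{lem:helly}(i) gives $m$ disjoint members of $\mathcal F$, and $m$ nodes whose bags meet all members. We claim that
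\begin{equation}\label{eq:m}
m\le|X|+\frac{|Z|}{8w}\ .
\end{equation}

At most $|Z|/(8w)$ of the $m$ members contain more than $8w$ vertices of $Z$. Suppose that $|X|$ of them contain at most $8w$. In each of these, choose at most $2d$ vertices that together have at least $2d$ neighbors in $X$, and a minimal subtree $R$ containing the chosen vertices. At most $2d$ components of $R-Z$ contain a chosen vertex. Any other component contains no leaf of $R$, so it has at least two neighbors in $V(R)\cap Z$. As $R$ is a tree, there are at most $8w$ such components. Therefore $R$ meets at most $2d+16w$ units.

Contract these $|X|$ trees, keep $X$, and delete all other vertices. We get a graph in $\G_t$ with $2|X|$ vertices and at least $2d|X|$ edges. By Lemma~\ref{lem:dense}, it has a heavy subgraph with at most $a$ vertices. So some union of at most $(2d+16w)a\le g$ units is heavy. This contradiction proves \eqref{eq:m}.

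Root the decomposition tree and close the set of $m$ nodes under lowest common ancestors. The resulting set $\Lambda$ has at most $2m$ nodes, and each component of the tree minus $\Lambda$ is adjacent to at most two nodes of $\Lambda$. Let $Y$ be the union of the bags at the nodes of $\Lambda$. Every component of $G-(X\cup Y)$ is light and has at most $2w$ neighbors in $Y$. It is not in $\mathcal F$, so it has fewer than $2d$ neighbors in $X$. Thus $X\cup Y$ is a skeleton, and
$$
|X\cup Y|\le|X|+2wm\le3w|X|+\frac{|Z|}4\le\frac{|Z|}2\ . \qedhere
$$
\end{proof}

For a union $U$ of at most $g$ units, let $Y(U)$ consist of the vertices of $U\cap Z$ and the neighbors of the pieces in $U$. Then $Y(U)\subseteq Z$ and $|Y(U)|\le gb$. Moreover, the pieces in $U$ are light components of $G-Y(U)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $w:=h^{c_0}$, so that every heavy graph has an $H$-minor by Lemma~\ref{lem:grid}. We show by induction on $|G|$ that, for some $m\ge0$, the graph $G$ has $m$ pairwise anticomplete heavy subgraphs and a set $Y$ of at most $gbm$ vertices such that $G-N[Y]$ is light.

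If $G$ is light, take $m=0$. Otherwise a minimum skeleton of $G$ is nonempty, and Lemma~\ref{lem:halve} gives a heavy union $U$ of at most $g$ of its units. The graph $G':=G-(U\cup N[Y(U)])$ is anticomplete to $G[U]$. Apply induction to $G'$, add $G[U]$ to the packing, and add $Y(U)$ to the set. The graph $G-N[Y]$ is then contained in the disjoint union of the pieces in $U$ and a light subgraph of $G'$. So it is light.

Let $\alpha:=\alpha_H(G)$. We may assume $\alpha\ge1$, and we have $m\le\alpha$. By Lemma~\ref{lem:helly}(ii) with $k=\alpha+1$, at most $2hw\alpha$ further vertices meet all $H$-models of $G-N[Y]$. Therefore
$$
\gamma_H(G)\le(gb+2hw)\alpha=O(w^{34}\log t)\cdot\alpha\ ,
$$
which is the first inequality.

For the second, run the same induction with $G':=G-(U\cup Y(U))$. It gives $m\le\nu_H(G)$ disjoint heavy subgraphs and a set $Y$ of at most $gbm$ vertices such that $G-Y$ is light. Since $\alpha_H\le\nu_H$, Lemma~\ref{lem:helly}(ii) again completes the proof.
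\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Take $w:=h^{c_0}$ and $t:=kh$. Then $G\in\G_t$, the graph $G$ has no $k$ anticomplete heavy subgraphs, and $gb\le h^{O(1)}\log k$.

We proceed in rounds, starting with $G$ and the skeleton $Z:=V(G)$. In each round, choose a maximal family $U_1,\dots,U_r$ of disjoint heavy unions of at most $g$ units. Delete the vertices of $Y(U_1)\cup\dots\cup Y(U_r)$, of which there are at most $gbr$. The pieces in the sets $U_i$ become light components, and we set them aside. The remaining vertices of $Z$ form a skeleton of the remaining graph. By maximality, every union of at most $g$ of its units is light. If this skeleton is nonempty, Lemma~\ref{lem:halve} replaces it by one of at most half the size.

After at most $2\log n$ rounds the skeleton is empty. At that point, $G$ minus the deleted vertices is light. By Lemma~\ref{lem:helly}(ii), fewer than $hkw$ further vertices meet all its $H$-models.

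It remains to bound $r$ in each round, and we may assume $r\ge1$. Let $e$ be the number of pairs $U_i,U_j$ that are not anticomplete. No $k$ of the sets are pairwise anticomplete, so Tur\'an's theorem gives $r<k(1+2e/r)$. At most $gbr$ pairs are joined by an edge with an end in a piece. Every other pair counted by $e$ is joined by an edge inside the set $Z\cap(U_1\cup\dots\cup U_r)$, which has at most $gr$ vertices.

If $G$ is $D$-degenerate, then $e\le gbr+Dgr$, and so $r\le5kDgb$. This proves (i).

If $G$ has no $K_{s,s}$ subgraph, then any $x$ vertices span at most $sx^{2-1/s}$ edges \cite{KST}. Hence $e\le gbr+sg^2r^{2-1/s}$, and so $r\le(5ksg^2b)^s$. This proves (ii).
\end{proof}

\end{document}
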